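\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\clip}{clip}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\PPAD}{\mathsf{PPAD}}
\newcommand{\FIXP}{\mathsf{FIXP}}

\title{Characterization and Computation of Normal-Form Proper Equilibria beyond Perfect Recall via Greedy Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

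\begin{abstract}
Normal-form proper equilibrium is defined by comparing exponentially many pure strategies. Hou, Cao and Dang, and independently Zhang et al., showed that under perfect recall it suffices to compare sequences. We remove the hypothesis of perfect recall. In every finite game whose payoffs are multilinear in vectors representing the pure strategies, properness is determined by a basis of these vectors chosen greedily by payoff. This covers all extensive-form games and all polytope games, and our conversion to the normal form has the optimal exponent. We also give a necessary and sufficient condition on a strategy space for the comparison of sequences to remain valid. We then construct perturbed games whose limiting Nash equilibria are exactly the proper equilibria, and use them to determine the complexity of proper equilibrium in polytope games, which was known to be $\NP$-hard. The problem is $\FP^{\NP}$-complete for two-player zero-sum games, $\PPAD^{\NP}$-complete for two-player games, and complete for the corresponding relativization of $\FIXP_a$ for more players. The oracle disappears whenever a greedy basis can be found in polynomial time, as it can for paths in acyclic networks and for matroids.
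\end{abstract}

\section{Introduction}

A proper equilibrium \citep{My} is a limit of totally mixed profiles in which a costlier mistake is much less likely than a cheaper one. The definition ranks all pure strategies of a player. In an extensive-form game, or a game whose strategies are paths, trees or vertices of a polytope, there are exponentially many of them, although payoffs depend only on a vector of small dimension. It is natural to ask how much of the ranking this vector retains.

\subsection{Sequence-Form Characterization}

Under perfect recall, the vector is the realization plan of the sequence form \citep{KoMe,vS}. \citet{HCD} assign to each sequence the best payoff of a strategy that plays it, and require a sequence of lower value to have much smaller probability. Their main theorem states that a mixed profile is normal-form proper if and only if its realization plan is a limit of such plans. They also describe these limits through perturbed sequence-form games. \citet{Z} independently obtained a related characterization. Both arguments use the tree structure that perfect recall provides. Without it the characterization fails, even for one player (Example~\ref{ex:fail}).

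\subsection{Existing Computational Results}

In normal-form games, finding a proper equilibrium is $\PPAD$-complete for two players \citep{So}, and approximating one is $\FIXP_a$-complete for more players \citep{HL}. The standard tool is the perturbation of \citet{KM}, which places rapidly decreasing weights on all pure strategies in some order. For games with perfect recall, \citet{MS} gave a polynomial-time algorithm in the zero-sum case, and \citet{Z} proved membership in $\PPAD$ and $\FIXP_a$ in general. The latter paper also found two obstacles. A Kohlberg--Mertens best response is $\#\mathsf P$-hard to compute even on a cube, and proper equilibrium is $\NP$-hard in polytope games. To our knowledge, the exact complexity of the second problem has not been determined.

In zero-sum games, proper strategies form the nucleolus of the matrix game \citep{PT}. Algorithms for the nucleolus repeatedly seek the best coalition outside the span of those already fixed, and \citet{KT} carry this out for dynamic programs. The same linear-algebraic principle underlies our characterization, which applies to general payoffs and any number of players.

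\subsection{Challenges and Contributions}

Beyond perfect recall, the strategies above a payoff threshold need not span a face of the strategy polytope, so the sizes of trembles cannot be read from coordinates. Moreover, payoff ties cannot be perturbed away, since they sustain mixing in equilibrium. We obtain the following results.

\begin{enumerate}
\item We characterize normal-form proper equilibria in every game with a linear representation (Theorem~\ref{thm:main}). If a player's strategy vectors have rank $\kappa$, the characterization uses at most $3\kappa$ of her pure strategies. It converts accuracy $\eps$ into normal-form accuracy $O(\eps^{1/r})$, where $r=|S|-\kappa+1$ and $S$ is her strategy set. This exponent is optimal, whereas the construction of \citet{HCD} gives $1/(2r)$, with the largest $r$ among the players. We also determine exactly the strategy spaces on which their sequence-form characterization holds (Theorem~\ref{thm:facial}).

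\item We show that the Kohlberg--Mertens weights need only be placed on a basis. The limits of Nash equilibria of the resulting perturbed games are exactly the proper equilibria (Theorem~\ref{thm:pert}).

\item We prove the bounds in Table~\ref{tab:results} (Theorems~\ref{thm:upper} and~\ref{thm:complete}). The first row contains the known results for perfect recall. The second replaces $\NP$-hardness by matching upper and lower bounds.
\end{enumerate}

\begin{table}[htbp]
\centering\small
\caption{Complexity of Normal-Form Proper Equilibrium}\label{tab:results}
\begin{tabular}{llll}
\toprule
Strategy spaces & Two-player zero-sum & Two players & Three or more players\\
\midrule
Greedy basis in polynomial time & in $\FP$ & in $\PPAD$ & in $\FIXP_a$\\
Polytopes; imperfect recall & $\FP^{\NP}$-complete & $\PPAD^{\NP}$-complete & $\FIXP_a^{\NP}$-complete\\
\bottomrule
\end{tabular}
\end{table}

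Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:char} gives the characterization, Section~\ref{sec:pert} the perturbed games, and Section~\ref{sec:comp} the computational results. The longer proofs are in the appendices.

\section{Preliminaries}\label{sec:pre}

Consider a finite game with players $N=\{1,\dots,n\}$, pure-strategy sets $S^i$ and payoffs $u^i$.

\begin{definition}
A \emph{linear representation} consists of finite sets $W^i$, each with a distinguished element $\emptyset$, maps $v^i:S^i\to\R^{W^i}$ with $v^i(s;\emptyset)=1$, and multilinear forms $g^i$ such that
\[u^i(s^1,\dots,s^n)=g^i(v^1(s^1),\dots,v^n(s^n)).\]
\end{definition}

The \emph{realization plan} of a mixed strategy $\sigma^i$ is $\gamma(\sigma^i)=\sum_s\sigma^i(s)v^i(s)$. Table~\ref{tab:not} lists further notation. When one player is under discussion we drop the index $i$, fix a payoff vector $c$, and write $u(s)=c\cdot v(s)$. Constants in $O(\cdot)$, and the meaning of ``small $\eps$'', may then depend on $v$ but not on $c$.

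\begin{table}[htbp]
\centering\small
\caption{Notation for Linear Representations}\label{tab:not}
\begin{tabular}{ll}
\toprule
Symbol & Explanation\\
\midrule
$\Lambda^i=\conv v^i(S^i)$ & Set of realization plans\\
$\kappa_i=\dim\spn v^i(S^i)$ & Rank, equal to $\dim\Lambda^i+1$\\
$c^i(\gamma^{-i})$ & Payoff vector, defined by $g^i(\gamma)=c^i(\gamma^{-i})\cdot\gamma^i$\\
$D(L)$ & Coordinates $\varpi$ with $v(s;\varpi)\ne0$ for some $s\in L$\\
$\Delta(E)$ & Probability distributions on a finite set $E$\\
$\clip(x)$ & $\min\{1,\max\{0,x\}\}$\\
\bottomrule
\end{tabular}
\end{table}

We use three families of representations.
\begin{itemize}
\item In an \emph{extensive-form game}, $W^i$ is the set of sequences of player $i$, and $v^i(s;\varpi)$ is $1$ if $s$ prescribes all actions of $\varpi$ and $0$ otherwise. Chance probabilities are absorbed in $g^i$. No assumption on recall is needed.
\item In a \emph{polytope game}, $S^i$ is the vertex set of a polytope given by linear inequalities, payoffs are affine in each player's point, and $v^i(s)=(1,s)$.
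\item A \emph{decision diagram} has nodes $j$ with disjoint nonempty action sets $A(j)$. The set $W$ consists of $\emptyset$ and all actions, and each $\varpi\in W$ has a set $M(\varpi)$ of successor nodes. The resulting digraph is acyclic and reachable from $\emptyset$, and no node is reachable from two distinct members of the same $M(\varpi)$. A pure strategy consists of $\emptyset$ and one action at each node that it reaches, and $v(s)$ is its indicator vector. These are the dynamic programs of \citet{MRC}. Perfect recall is the case where each node has one predecessor. Paths in an acyclic network are the case $|M(\varpi)|\le1$.
\end{itemize}

\begin{definition}
A totally mixed strategy $\sigma$ is an \emph{$\eps$-proper reply} to $c$ if $\sigma(s)\le\eps\sigma(s')$ whenever $u(s)<u(s')$. A profile is an \emph{$\eps$-proper equilibrium} if each player $i$ uses such a reply to $c^i(\gamma^{-i})$. A \emph{normal-form proper equilibrium} is a limit of $\eps_k$-proper equilibria with $\eps_k\to0$.
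\end{definition}

Call $v$ \emph{nonnegative} if $v(s)\ge0$ for all $s$ and $D(S)=W$; coordinates that vanish identically can always be deleted. For such $v$, put $g_m(\varpi)=\max\{u(s):v(s;\varpi)>0\}$.

\begin{definition}[\citealp{HCD}]
A strictly positive $\gamma\in\Lambda$ is an \emph{$\eps$-sequence-form proper reply} to $c$ if $\gamma(\varpi)\le\eps\gamma(\varpi')$ whenever $g_m(\varpi)<g_m(\varpi')$. A \emph{sequence-form proper equilibrium} is a limit, as $\eps\to0$, of profiles in which every player uses such a reply.
\end{definition}

\begin{lemma}\label{lem:compare}
Let $\sigma$ be an $\eps$-proper reply, and let $f,f':S\to\R$ with $f'\ge0$. Suppose that some $s'$ with $f'(s')>0$ has a higher payoff than every $s$ with $f(s)\ne0$. Then $|\E_\sigma f|\le C\eps\,\E_\sigma f'$, where $C$ depends only on $f$ and $f'$.
\end{lemma}
\begin{proof}
We have $|\E_\sigma f|\le\eps\sigma(s')\sum_s|f(s)|$ and $\E_\sigma f'\ge\sigma(s')f'(s')$.
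\end{proof}

Applied to two coordinates, the lemma shows that an $\eps$-proper reply always induces an $O(\eps)$-sequence-form proper reply. The converse can fail.

\begin{example}\label{ex:fail}
A single player has three binary information sets. Chance picks two of them uniformly. The player moves at both, and receives $1$ if her moves differ and $0$ otherwise. The six nonconstant strategies earn $2/3$, and the two constant ones earn $0$. Every sequence is played by a nonconstant strategy, so $g_m\equiv2/3$. Hence every realization plan is sequence-form proper, including those that are not Nash equilibria.
\end{example}

\section{A Basis Characterization of Normal-Form Proper Equilibria}\label{sec:char}

\subsection{Greedy Bases}

\begin{definition}
An \emph{ordered basis} is a list $B=(b_1,\dots,b_\kappa)$ of pure strategies whose vectors form a basis of $\spn v(S)$. It is \emph{greedy} for $c$ if each $b_l$ maximizes $u$ among the strategies whose vectors lie outside $\spn\{v(b_1),\dots,v(b_{l-1})\}$.
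\end{definition}

The next lemma is the classical optimality of the greedy algorithm \citep{Ga}.

\begin{lemma}\label{lem:greedy}
\textup{(i)} If $B$ is greedy, then $u(b_1)\ge\dots\ge u(b_\kappa)$, and each $v(s)$ is a linear combination of the $v(b)$ with $b\in B$ and $u(b)\ge u(s)$.

\textup{(ii)} If $w_1>\dots>w_\kappa>0$, an ordered basis maximizes $\sum_lw_lu(b_l)$ if and only if it is greedy. All greedy bases have the same list of payoffs.
\end{lemma}
\begin{proof}
(i) The set of candidates shrinks at each step, so the payoffs do not increase. Let $l$ be least with $v(s)\in\spn\{v(b_1),\dots,v(b_l)\}$. Then $s$ was a candidate at step $l$, so $u(b_l)\ge u(s)$.

(ii) Let $B$ be greedy, and let $s_1,\dots,s_l$ have independent vectors and nonincreasing payoffs. For each $k$, one of $s_1,\dots,s_k$ is a candidate at step $k$, so $u(s_k)\le u(b_k)$. Thus $B$ maximizes every partial sum $U_l=\sum_{k\le l}u(b_k)$. Conversely, a basis that maximizes every $U_l$ is greedy. It remains to write $\sum_lw_lu(b_l)=\sum_l(w_l-w_{l+1})U_l$, with $w_{\kappa+1}=0$.
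\end{proof}

\subsection{Basis-Proper Equilibrium}

\begin{definition}
A plan $\gamma\in\Lambda$ is an \emph{$\eps$-basis-proper reply} to $c$ if there are a greedy basis $B$ and a mixed strategy $\lambda$ with $\gamma(\lambda)=\gamma$ such that
\begin{equation}\label{eq:basis}
\lambda(b)>0\quad\text{and}\quad\lambda(\{s:u(s)<u(b)\})\le\eps\lambda(b)\qquad\text{for all }b\in B.
\end{equation}
A \emph{basis-proper equilibrium} is a limit, as $\eps\to0$, of profiles in which every player uses such a reply.
\end{definition}

The strategy $\lambda$ can be chosen with support of size at most $3\kappa$. Indeed, keep its values on $B$. Preserving the plan and the $\kappa$ sums in \eqref{eq:basis} imposes $2\kappa$ linear equations on the other values, and these have a nonnegative solution with at most $2\kappa$ nonzero entries.

\begin{theorem}\label{thm:main}
In any game with a linear representation, a mixed profile $\sigma^*$ is a normal-form proper equilibrium if and only if $\gamma(\sigma^*)$ is a basis-proper equilibrium. Moreover, every $\eps$-basis-proper reply with $\eps\le1$ is the plan of an $O(\eps^{1/r})$-proper reply, where $r=|S|-\kappa+1$.
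\end{theorem}

The proof moves small masses along linear dependencies among strategies, as \citet{HCD} and \citet{Z} do for trees.

\begin{proof}
$(\Rightarrow)$ An $\eps$-proper reply $\lambda$ satisfies \eqref{eq:basis} for every greedy basis, with $|S|\eps$ in place of $\eps$.

$(\Leftarrow)$ We first prove the statement about replies. Let $\lambda$ and $B$ satisfy \eqref{eq:basis}, and write $v(s)=\sum_{b\in B}\alpha(s,b)v(b)$. By Lemma~\ref{lem:greedy}, $\alpha(s,b)=0$ unless $u(b)\ge u(s)$. Let $C$ bound $\sum_s|\alpha(s,b)|$ over all bases and all their members. For $s\in S$, define
\[m(s)=\min\{\lambda(b):b\in B,\ u(b)\ge u(s)\},\qquad t(s)=\min\{u(b):b\in B,\ u(b)\ge u(s)\}.\]
Let $j(s)$ be the number of distinct values of $u$ in $[u(s),t(s))$. None of them is attained on $B$, so $j(s)\le r-1$. Put $\theta=\eps^{1/r}$ and $\mu(s)=\theta^{j(s)}m(s)/(2C)$. With $e_s$ the unit mass at $s$, set
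\[\sigma=\lambda+\sum_{s\in S}\mu(s)\Big(e_s-\sum_{b\in B}\alpha(s,b)e_b\Big).\]
Then $\gamma(\sigma)=\gamma(\lambda)$, and the coordinate $\emptyset$ shows that $\sigma$ has total mass one. If $\alpha(s,b)\ne0$, then $\mu(s)\le\lambda(b)/(2C)$. So the inner sums change the mass of $b$ by at most $\lambda(b)/2$ in total, and
\[0<\mu(s)\le\sigma(s)\le\mu(s)+2\lambda(s)\qquad\text{for all }s.\]

Suppose $u(s')<u(s)$. By \eqref{eq:basis} and $\eps\le\theta^{j(s)+1}$, we have $\lambda(s')\le\eps m(s)\le2C\theta\mu(s)$. If some $b\in B$ has $u(s')\le u(b)<u(s)$, then $m(s')\le\lambda(b)\le\eps m(s)$. If there is no such $b$, then $m(s')=m(s)$ and $j(s')\ge j(s)+1$. In both cases $\mu(s')\le\theta\mu(s)$. Hence $\sigma(s')\le(1+4C)\theta\sigma(s)$, as claimed.

Now let $\gamma(\sigma^*)$ be basis-proper. The construction preserves plans, and hence payoff vectors. Passing to a subsequence, we obtain $\eps_k$-proper equilibria $\sigma_k\to\sigma^\circ$ with $\eps_k\to0$ and $\gamma(\sigma^\circ)=\gamma(\sigma^*)$. For large $k$, the support of $\sigma^\circ$ consists of best replies to $\sigma_k$. So does the support of $\sigma^*$, which earns the same payoffs against $\sigma_k$. Choose $\theta_k\to0$ so slowly that $\eps_k/\theta_k\to0$ and $\sigma_k\ge(1-\theta_k/2)\sigma^\circ$, and put
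\[\tilde\sigma_k=\sigma_k+(1-\theta_k)(\sigma^*-\sigma^\circ).\]
This profile has the same plan as $\sigma_k$ and differs from it only on best replies. Since $1-\theta_k\le(1-\theta_k/2)^2$, it satisfies $\tilde\sigma_k\ge(\theta_k/2)\sigma_k$. It is therefore a $(2\eps_k/\theta_k)$-proper equilibrium, and it converges to $\sigma^*$.
\end{proof}

\begin{example}
The exponent $1/r$ is optimal, even under perfect recall. A player exits or continues. If she continues, she observes one of $m$ signals and chooses $0$ or $1$. Her reduced strategies are Exit and the vectors $x\in\{0,1\}^m$, so $\kappa=m+2$ and $r=2^m-m$. Let $u(x)=-\sum_l(2^m+2^{l-1})x_l$, and let Exit be strictly worst. Consider the plan obtained by placing mass $\eps^l$ on the $l$th unit vector $x^l$, mass $\eps^{m+1}$ on Exit, and the rest on $0$. It is both an $O(\eps)$-basis-proper and an $O(\eps)$-sequence-form proper reply. All payoffs are distinct, and $r-1$ strategies lie strictly between $x^m$ and Exit. Any $\eta$-proper reply $\sigma$ with this plan thus satisfies
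\[\eps^{m+1}=\sigma(\text{Exit})\le\eta^r\sigma(x^m)\le\eta^r\eps^m,\]
so $\eta\ge\eps^{1/r}$.
\end{example}

\subsection{The Range of the Sequence-Form Characterization}

An \emph{upper set} is a set $\{s:c\cdot v(s)\ge t\}$, for any $c$ and $t$.

\begin{definition}
A nonnegative $v$ is \emph{facial} if, for every upper set $L$, each $s$ with $D(\{s\})\subseteq D(L)$ satisfies $v(s)\in\spn v(L)$.
\end{definition}

\begin{theorem}\label{thm:facial}
Let the representations be nonnegative.
\begin{enumerate}
\item[\textup{(i)}] If $v$ is facial and $\eps$ is small, every $\eps$-sequence-form proper reply is $O(\eps)$-basis-proper. If every $v^i$ is facial, $\sigma^*$ is a normal-form proper equilibrium if and only if $\gamma(\sigma^*)$ is a sequence-form proper equilibrium.
\item[\textup{(ii)}] If $v$ is not facial, there is a two-player game, with $v^1=v$ and $|S^2|=2$, in which some sequence-form proper equilibrium is not the plan of a normal-form proper equilibrium.
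\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:facial}. By the next lemma, part (i) contains the main theorem of \citet{HCD} and extends it to all decision diagrams.

\begin{lemma}\label{lem:diagram}
Every decision diagram is facial, and a greedy basis can be computed from the diagram and $c$ in polynomial time.
\end{lemma}
\begin{proof}
A strategy reaches each node along at most one path. Hence every $x\in\spn v(S)$ satisfies $\sum_{a\in A(j)}x(a)=\sum_{\varpi:j\in M(\varpi)}x(\varpi)$ at each node $j$. Fix $c$, and choose one optimal action at each node by backward induction. Call $\emptyset$ and the remaining actions \emph{free}. By the equations, $x$ is determined by its free coordinates.

A strategy containing $\varpi$ consists of a path from $\emptyset$ to $\varpi$ and of continuations that lie in disjoint parts of the diagram. So some best strategy $s_\varpi$ containing $\varpi$ uses the chosen actions off this path, and a longest-path computation finds it. For free $\varpi$, the free coordinates of $s_\varpi$ are $\varpi$ and some of its ancestors.

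Let $L$ be an upper set for $c$. For free $\varpi\in D(L)$ we have $s_\varpi\in L$. The vectors $v(s_\varpi)$ of these strategies vanish outside $D(L)$, and form a unit triangular matrix on the free coordinates in $D(L)$. They therefore span every $x\in\spn v(S)$ that vanishes outside $D(L)$. This proves that $v$ is facial. It also shows that the $s_\varpi$ with $\varpi$ free, sorted by payoff, form a greedy basis.
\end{proof}

\section{An Equivalent Formulation of Basis-Proper Equilibrium by Perturbed Games}\label{sec:pert}

A \emph{weight vector of ratio} $\delta<1$ is a positive vector $w\in\R^\kappa$ with sum one and $w_{l+1}\le\delta w_l$ for all $l<\kappa$. Define
\[p_B(w)=\sum_{l=1}^\kappa w_lv(b_l),\qquad\Lambda(w)=\conv\{p_B(w):B\text{ an ordered basis}\}.\]
Let $\Gamma(w)$ be the game in which player $i$ is restricted to $\Lambda^i(w^i)$. When all strategy vectors are independent, this is the perturbation of \citet{KM}. In general it has $\kappa$ weights instead of $|S|$. By Lemma~\ref{lem:greedy}, the best replies in $\Lambda(w)$ are the convex combinations of the $p_B(w)$ with $B$ greedy.

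\begin{theorem}\label{thm:pert}
A mixed profile $\sigma^*$ is a normal-form proper equilibrium if and only if $\gamma(\sigma^*)$ is a limit of Nash equilibria of games $\Gamma(w)$ whose ratios tend to zero.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ It suffices to show that, for small $\eps$, the plan of an $\eps$-proper reply $\sigma$ is a best reply in some $\Lambda(w)$ of ratio $O(\eps^{1/\kappa})$.

Call $s$ \emph{essential} if $v(s)$ is outside the span of the vectors of strictly better strategies. By induction, the vector of every other strategy is a combination of those of strictly better essential strategies, and the coefficients can be taken to be $O(1)$. Substitution gives a mixed strategy $\lambda$, supported on the essential strategies, with $\gamma(\lambda)=\gamma(\sigma)$ and $\lambda(s)=(1+O(\eps))\sigma(s)$ for essential $s$.

Group the essential strategies into classes $E_1,\dots,E_p$ of equal payoff, in decreasing order. Let $Y_k=\spn v(E_1\cup\dots\cup E_k)$ and $d_k=\dim(Y_k/Y_{k-1})$. A \emph{$k$-block} is a list of $d_k$ members of $E_k$ that gives a basis of $Y_k/Y_{k-1}$. Concatenating one block for each $k$ gives a greedy basis. Each $s\in E_k$ is the first entry of some $k$-block $B_s$, because $v(s)\notin Y_{k-1}$.

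Let $m_k=\min_{E_k}\lambda$, so that $\lambda(E_{k+1})\le C\eps m_k$ for a constant $C$. Put $\delta=(2C\eps)^{1/\kappa}\le1/2$ and
\[w_{k,l}=\delta^{l-1}m_k/2\quad(2\le l\le d_k),\qquad w_{k,1}=\lambda(E_k)-\sum_{l\ge2}w_{k,l}.\]
The last sum is at most $m_k/2$, so $w_{k,1}\ge m_k/2$. Also $w_{k+1,1}\le\delta^\kappa m_k/2\le\delta w_{k,d_k}$. In lexicographic order, these numbers thus form a weight vector $w$ of ratio $\delta$.

For $\alpha\in\Delta(E_k)$, let $Q\alpha=\sum_s\alpha(s)\sum_{l\ge2}w_{k,l}e_{B_s(l)}$, where $B_s(l)$ is the $l$th entry of $B_s$. This is a nonnegative vector of total mass $\lambda(E_k)-w_{k,1}\le m_k$. Hence $\alpha\mapsto(\lambda|_{E_k}-Q\alpha)/w_{k,1}$ maps $\Delta(E_k)$ continuously into itself, and has a fixed point $\alpha_k$. Drawing $B_s$ with probability $\alpha_k(s)$ and weighting its entries by $w_{k,1},\dots,w_{k,d_k}$ reproduces $\lambda|_{E_k}$ in expectation. Drawing one block for each $k$ expresses $\gamma(\lambda)$ as a convex combination of points $p_B(w)$ with $B$ greedy.

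$(\Leftarrow)$ Let $w$ have ratio $\delta$. By Carath\'eodory's theorem, a best reply in $\Lambda(w)$ is a convex combination of at most $\kappa$ points $p_B(w)$ with $B$ greedy. Let $\lambda$ be the corresponding mixed strategy, and choose a basis $B$ whose coefficient is at least $1/\kappa$. Then $\lambda(b_l)\ge w_l/\kappa$. In every greedy basis, strategies worse than $b_l$ occur only after position $l$, so their total mass is at most $\kappa\delta w_l$. The reply is thus $\kappa^2\delta$-basis-proper, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The Complexity of Computing Normal-Form Proper Equilibria}\label{sec:comp}

We assume that pure strategies are strings of polynomial length, that the rational vectors $v^i(s)$ are computable in polynomial time, and that each $g^i$ is a list of monomials with rational coefficients. For two players, the task is to output an exact normal-form proper equilibrium, by listing its support and its rational probabilities. For more players, equilibria can be irrational. The task is then to output a point within distance $\delta$ of the plan of a normal-form proper equilibrium, with $\delta$ given in binary. As in \citet{Z}, membership in a class means reducibility to its complete problem, and does not require solutions to be efficiently verifiable.

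For an oracle $\mathcal O$, the class $\PPAD^{\mathcal O}$ is defined by \textsc{End-of-Line} with circuits that may contain $\mathcal O$-gates. The class $\FIXP_a$ is defined by the problem of finding a point within $\delta$ of a fixed point of a self-map of a cube, given by a circuit over $+,-,\times,\max,\min$ and rational constants \citep{EY}. We know of no standard relativization of this class, and define $\FIXP_a^{\mathcal O}$ by one further kind of gate. For an output bit $f$ of the oracle, the gate clips its inputs to $q\in[0,1]^m$ and returns the Lov\'asz extension
\begin{equation}\label{eq:lovasz}
\int_0^1f(\mathbf 1[q_1>t],\dots,\mathbf 1[q_m>t])\,dt.
\end{equation}
This function is continuous and agrees with $f$ on Boolean inputs.

\subsection{Upper Bounds from a Basis Oracle}

A \emph{basis oracle} is a function that returns a greedy basis for a given player and rational vector $c$.

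\begin{theorem}\label{thm:upper}
Given a basis oracle $\mathcal O$, normal-form proper equilibrium is in $\FP^{\mathcal O}$ for two-player zero-sum games, in $\PPAD^{\mathcal O}$ for two-player games, and in $\FIXP_a^{\mathcal O}$ for any number of players. If $\mathcal O$ runs in polynomial time, the problems are in $\FP$, $\PPAD$ and $\FIXP_a$, respectively.
\end{theorem}

The proof is in Appendix~\ref{app:upper}.

\begin{corollary}
Suppose each strategy set is a decision diagram, or the set of bases of a matroid with a polynomial-time independence test, represented by indicator vectors. Then normal-form proper equilibrium is in $\FP$ for two-player zero-sum games, $\PPAD$-complete for two players, and $\FIXP_a$-complete for three or more players.
\end{corollary}
\begin{proof}
Hardness is inherited from Nash equilibrium in normal-form games \citep{CDT,EY}. Lemma~\ref{lem:diagram} gives the oracle for diagrams. In a matroid, compute an optimal base $s_0$. For any base $s$, \citet{Br} gives a bijection $\phi:s_0\setminus s\to s\setminus s_0$ such that each $s_e=s_0-e+\phi(e)$ is a base. Then $v(s)-v(s_0)=\sum_e(v(s_e)-v(s_0))$. Every summand has nonpositive payoff, so $u(s_e)\ge u(s)$. A greedy basis can therefore be selected from $s_0$ and its polynomially many single exchanges.
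\end{proof}

For example, the corollary applies to discrete Colonel Blotto games with unary budgets, whose strategies are paths in a layered network \citep{Be}.

\subsection{Completeness for Polytope Games and Imperfect Recall}

\begin{theorem}\label{thm:complete}
In polytope games, normal-form proper equilibrium is $\FP^{\NP}$-complete for two-player zero-sum games, $\PPAD^{\NP}$-complete for two players, and $\FIXP_a^{\NP}$-complete for three or more players. The same holds in extensive-form games with no assumption on recall. The lower bounds hold even if only the realization plan is requested.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. With imperfect recall, best replies are already hard to compute; see \citet{KoMe} and \citet{Ca} for the complexity of the zero-sum case. In polytope games, best replies are linear programs, and the additional hardness comes entirely from properness.

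\section{Conclusion}

The part of the payoff ranking that matters for properness is a greedy basis. This gives a characterization and a family of perturbed games for every linear representation, and the characterization reduces to a comparison of sequences exactly when the representation is facial. It also gives matching upper and lower bounds for polytope games. For three or more players, our computational results concern approximation in distance. We do not know whether an exact proper equilibrium can be computed in $\FIXP$, even for games in normal form.

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:facial}}\label{app:facial}

\paragraph{Part (i).}
The second assertion follows from the first, Lemma~\ref{lem:compare} and Theorem~\ref{thm:main}. To prove the first, fix $c$ and let $t_1>\dots>t_p$ be the values of $g_m$. Put $J_k=\{\varpi:g_m(\varpi)=t_k\}$ and $L_k=\{s:u(s)\ge t_k\}$, so that $D(L_k)=J_1\cup\dots\cup J_k$. Let $L_0$ be empty. Let $X=\spn v(S)$, let $X_k$ consist of the vectors of $X$ that vanish outside $D(L_k)$, and let $\pi_k$ denote restriction to $J_k$. We claim that
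\begin{align}
X_k&=\spn v(L_k),\label{eq:span}\\
\pi_kX_k\cap\R_+^{J_k}&=\operatorname{cone}\{\pi_kv(s):u(s)=t_k\}.\label{eq:cone}
\end{align}

The strategies on a facet of $\operatorname{cone}v(S)$ form an upper set $L$ that does not span $X$. Since $v$ is facial, $D(L)\ne W$, so this facet is defined by an inequality $x(\varpi)\ge0$. Thus $\operatorname{cone}v(S)=X\cap\R_+^W$. For $x\in X_k$ and large $M$, the vector $x+M\sum_{s\in L_k}v(s)$ is nonnegative. It is therefore a positive combination of vectors $v(s)$, necessarily with $D(\{s\})\subseteq D(L_k)$. These lie in $\spn v(L_k)$, which proves \eqref{eq:span}.

Let $K$ be the cone on the right of \eqref{eq:cone}. Strategies with $u(s)>t_k$ vanish on $J_k$, so $K$ spans $\pi_kX_k$. Let $\phi\ge0$ define a facet of $K$. For small $\eta>0$, the upper set
\[L'=\{s:u(s)-\eta\,\phi(\pi_kv(s))\ge t_k\}\]
consists of those $s\in L_k$ with $\phi(\pi_kv(s))=0$. Its span does not contain $v(L_k)$, so some coordinate of $D(L_k)$ is missing from $D(L')$. As $L_{k-1}\subseteq L'$, that coordinate belongs to $J_k$. It vanishes on the facet, and is nonnegative and not identically zero on $K$. Hence it defines the facet, which proves \eqref{eq:cone}.

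Let $\gamma$ be an $\eps$-sequence-form proper reply. Put $C=2\max_\varpi\sum_sv(s;\varpi)$ and $\rho_k=C^{-1}\min_{J_k}\gamma$. Starting from $x_p=\gamma$, we construct $x_k\in X_k$ with $(1-O(\eps))\gamma\le x_k\le\gamma$ on $D(L_k)$. Given $x_k$, the vector $\pi_k\big(x_k-\rho_k\sum_{u(s)=t_k}v(s)\big)$ is nonnegative. By \eqref{eq:cone}, there are weights $\lambda(s)\ge\rho_k$ on the strategies of payoff $t_k$ such that
\[x_{k-1}=x_k-\sum_{u(s)=t_k}\lambda(s)v(s)\]
vanishes on $J_k$. We may take $\lambda(s)=\rho_k$ when $\pi_kv(s)=0$, and then all these weights are $O(\max_{J_k}\gamma)$. Since $\max_{J_k}\gamma\le\eps\gamma(\varpi)$ for $\varpi\in D(L_{k-1})$, the vector $x_{k-1}$ has the required properties. Finally $x_0=0$. With $\lambda=0$ on the remaining strategies, we have $\gamma(\lambda)=\gamma$.

Let $b$ belong to a greedy basis, and let $k$ be largest with $t_k\ge u(b)$. Then $D(\{b\})\subseteq D(L_k)$, so $v(b)\in\spn v(L_k)$. If $u(b)<t_k$, Lemma~\ref{lem:greedy} would put $v(b)$ in the span of its predecessors in the basis. Hence $u(b)=t_k$ and $\lambda(b)\ge\rho_k$. The strategies worse than $b$ have total mass $O(\eps)\rho_k$, so $\gamma$ is $O(\eps)$-basis-proper.

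\paragraph{Part (ii).}
Take an upper set $L$ for some $c$, and a strategy $s^\circ$ with $D(\{s^\circ\})\subseteq D(L)$ and $v(s^\circ)\notin\spn v(L)$. Let $\varpi$ minimize $g_m$ on $D(L)$. Choose a linear form $\phi$ that vanishes on $v(L)$ and has $\phi(v(s^\circ))=2+v(s^\circ;\varpi)$. When player 1 uses $\gamma$, she receives $c\cdot\gamma$. Player 2 has a single information set, and receives $0$ from Out and $\psi(\gamma)=\phi(\gamma)-\gamma(\varpi)$ from In.

If $\gamma$ is the plan of an $\eps$-proper reply, Lemma~\ref{lem:compare} gives $\phi(\gamma)=O(\eps)\gamma(\varpi)$, so $\psi(\gamma)<0$ for small $\eps$. Hence player 2 chooses Out in every normal-form proper equilibrium.

Now let $\gamma$ be the plan of the $\eps$-proper reply whose probabilities are proportional to $\eps^k$ on the $k$th highest payoff level. Put
\[\gamma'=\frac{\gamma+\gamma(\varpi)v(s^\circ)}{1+\gamma(\varpi)}\in\Lambda.\]
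By the choice of $\varpi$, we have $\gamma(\varpi)=O(\gamma(\varpi'))$ for all $\varpi'\in D(L)$. Each coordinate of $\gamma'$ is thus within a constant factor of that of $\gamma$, and $\gamma'$ is an $O(\eps)$-sequence-form proper reply. But $(1+\gamma(\varpi))\psi(\gamma')=\phi(\gamma)+\gamma(\varpi)>0$. Let player 2 choose In with probability $1-\eps$. Any limit point of these profiles is a sequence-form proper equilibrium in which he chooses In.\qed

\section{Proof of Theorem~\ref{thm:upper}}\label{app:upper}

Write $p_B(\eps)=\sum_l\eps^{l-1}v(b_l)$, and let $P^i(\eps)$ be the convex hull of these points for player $i$. By multilinearity, omitting the normalization does not affect best replies, and the normalizing factors tend to one. Theorem~\ref{thm:pert} therefore applies to the games on $\prod_iP^i(\eps)$. For $0<\eps<1$, the basis oracle maximizes linear functions over $P^i(\eps)$. Throughout, $\poly$ denotes a computable polynomial bound in the input length.

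\subsection{Two Players}

Let $d=|W^1|+|W^2|$. Given lists $\mathcal B^1,\mathcal B^2$ of at most $d+1$ ordered bases each, consider the following linear system $\mathcal L(\eps)$ in $\alpha\in\Delta(\mathcal B^1)\times\Delta(\mathcal B^2)$:
\[\big(p_B(\eps)-p_{B'}(\eps)\big)\cdot c^i\Big(\sum_{B''\in\mathcal B^{-i}}\alpha^{-i}(B'')p_{B''}(\eps)\Big)\ge0\]
for $i=1,2$, all $B\in\mathcal B^i$, and all ordered bases $B'$ of player $i$. Each solution gives a Nash equilibrium of the perturbed game.

We use the following theorem of \citet[Sections 6.4--6.5]{GLS}. For rational polyhedra whose vertices, or whose defining inequalities, have polynomial length, exact optimization and separation are polynomial-time equivalent, and an optimal vertex can be found with either oracle.

\paragraph{Passing to the limit.}
This step is a stable-basis argument in the manner of \citet{FGS}. Clear denominators in each row of $\mathcal L(\eps)$. The augmented matrix has at most $2d+3$ columns, and its entries are integer polynomials in $\eps$ of polynomial degree and length. So there is $K=\poly$, independent of the lists, such that all coefficients of all minors are at most $2^K$ in absolute value. Put $\eps_0=2^{-3K-5}$. On $(0,\eps_0]$, a nonzero minor with lowest term $a\eps^k$ equals $a\eps^k(1+e)$ with $|e|\le2^{K+1}\eps$. In particular, its sign is constant.

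Suppose that $\mathcal L(\eps_0)$ is feasible. The basis oracle solves its separation problem, so we can find a vertex. Let $\alpha(\eps)$ solve a nonsingular square subsystem that defines this vertex. Up to sign, its coordinates and all its slacks are ratios of minors. Hence $\alpha(\eps)$ solves $\mathcal L(\eps)$ on all of $(0,\eps_0]$.

Each coordinate stays in $[0,1]$. Its limit at $0$ is thus zero or a ratio of lowest coefficients, and has denominator at most $2^K$. This limit is within $2^{K+3}\eps_0=2^{-2K-2}$ of the value at $\eps_0$, so continued fractions recover it. Let each player draw a basis according to the limit of $\alpha$ and play its first entry. By Theorem~\ref{thm:pert}, this is a normal-form proper equilibrium. It remains to find lists for which $\mathcal L(\eps_0)$ is feasible.

\paragraph{Zero-sum games.}
The maximin problems on $P^1(\eps_0)\times P^2(\eps_0)$ are linear programs with separation oracles, so we can compute optimal plans $\gamma^1,\gamma^2$. For each $i$, run the ellipsoid method on the infeasible system in $c$ given by $c\cdot(\gamma^i-p_B(\eps_0))\ge1$ for all $B$. The polynomially many constraints that it generates are already infeasible. By Farkas' lemma, $\gamma^i$ is a convex combination of the corresponding points. Reduce to at most $d+1$ points with positive coefficients. Each is a best reply, so their bases form the required list.

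\paragraph{General two-player games.}
Take a box $Z\subset\R^d$, with integer bounds of polynomial length, that contains $P^1(\eps_0)\times P^2(\eps_0)$. Triangulate it by the Kuhn triangulation of mesh $\eta$. At a grid point $z$, let $B^i(z)$ be the oracle's basis for $c^i(z^{-i})$, and put $F(z)=(p_{B^1(z)}(\eps_0),p_{B^2(z)}(\eps_0))$. Extend $F$ linearly on each simplex. This self-map of $Z$ has Lipschitz constant $2^{\poly}/\eta$, and can be evaluated in polynomial time with the oracle. Finding $z$ with $\|F(z)-z\|_\infty\le\eta$ for such a map reduces to \textsc{End-of-Line} by Scarf's algorithm, which only evaluates $F$ \citep[Section 2]{EY}.

Let the lists consist of the bases at the vertices of a simplex containing $z$. Each vertex is within $2\eta$ of $F(z)$. So the barycentric coordinates of $z$ violate no inequality of $\mathcal L(\eps_0)$ by more than $2^{\poly}\eta$. The least possible maximal violation is the value of a linear program whose rows have polynomial length, independent of $\eta$. It is therefore zero or at least $2^{-\poly}$. For a suitable $\eta=2^{-\poly}$ it is zero, as required.

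The decoding above calls the oracle. These calls can be moved into the \textsc{End-of-Line} circuits, by attaching to each solution one more vertex whose name contains the decoded answer.

\subsection{Any Number of Players}

\paragraph{Choice of parameters.}
This step follows \citet{EHMS}. Let $\mathcal N(\eps,\eta)$ be the set of profiles in $\prod_iP^i(\eps)$ at which no player can gain more than $\eta$. Let $\mathcal N^*$ be the set of limit points of $\mathcal N(\eps,0)$ as $\eps\to0$. By compactness, $\mathcal N(\eps,0)$ lies within $\delta/4$ of $\mathcal N^*$ for all small $\eps$. For fixed $\eps$, likewise, $\mathcal N(\eps,\eta)$ lies within $\delta/4$ of $\mathcal N(\eps,0)$ for all small $\eta$.

Both properties are first-order formulas with boundedly many quantifier blocks, polynomially many variables, and atoms of polynomial degree and coefficient length. Membership in $P^i(\eps)$ is expressed by a disjunction over $\kappa_i$-tuples of bases. For such a formula with one free variable, quantifier elimination gives polynomials of degree and coefficient length $2^{\poly}$, regardless of the number of atoms \citep[Theorem 14.16]{BPR}. Their positive roots exceed $2^{-2^{\poly}}$. We may thus fix $\eps=2^{-2^{\poly}}$. Defining this $\eps$ by repeated squaring inside the second formula, we may then fix $\eta=2^{-2^{\poly}}$. It suffices to build a circuit whose fixed points lie in $\mathcal N(\eps,\eta)$.

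\paragraph{Calling the oracle on a real vector.}
Fix a player, and let $d=|W|$. Every difference $v(s)-v(s')$ is a positive multiple of an integer vector of $\ell_1$-norm at most $H_0=2^{\poly}$. We recall the rounding procedure of \citet{FT}, in order to check that it accesses $c\in\R^d$ only through signs of integer linear forms.

Start with $c_1=c$. While $c_k\ne0$, find its largest coordinate in absolute value, and approximate $c_k/\|c_k\|_\infty$ by bisection. Simultaneous Diophantine approximation \citep{LLL} then gives, in polynomial time, an integer $1\le q_k\le2^{\poly}$ and an integer vector $z_k$ with
\[\big\|q_kc_k/\|c_k\|_\infty-z_k\big\|_\infty<1/H_0.\]
Put $c_{k+1}=q_kc_k-\|c_k\|_\infty z_k$. The support shrinks, so there are at most $d$ rounds. Each $c_k$ is the image of $c$ under a known integer matrix of polynomial length. For integer $a$ with $\|a\|_1\le H_0$, the sign of $a\cdot c$ is the first nonzero sign among $a\cdot z_1,a\cdot z_2,\dots$, or zero if there is none. Hence $\sum_kM^{-k}z_k$, with a suitable $M=2^{\poly}$, ranks $S$ exactly as $c$ does.

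Calling the oracle on this vector gives a greedy basis $B$ for $c$. We may assume that the procedure makes a fixed polynomial number of sign queries $a\cdot c$, all with $0<\|a\|_\infty\le H=2^{\poly}$.

\paragraph{A continuous simulation.}
Write the procedure as a Boolean circuit in which each query is answered by one bit, positive or negative. Replace the Boolean gates by $\min$, $\max$ and $1-x$. Replace each query by $\clip(a\cdot c/\tau)$, where $a$ is read from its bits and $\tau>0$. Let
\[\mu=\max\Big\{0,\ \min_{\text{queries}}\big(|a\cdot c|-\tau\big)\Big\}.\]
By induction over the queries, $\mu>0$ if and only if every query of the true run has $|a\cdot c|>\tau$, and then the simulation is exact. After multiplying $\mu$ by a common denominator of the vectors of $B$, we can compute $\mu$ and $\mu p_B(\eps)$ without division. Both vanish when a run fails.

Let $R=H+1$ and $\xi=(1,R,\dots,R^{d-1})$, so that $1\le|a\cdot\xi|\le R^d$ for every query $a$. Choose $\theta=2^{-\poly}<1/(4d\,d!\,H^dR^d)$, and put $\eta_k=\eta_0\theta^k$ and $\tau=\eta_d/2$, with $\eta_0>0$ fixed below. Run the simulation on $c+\eta_k\xi$ for $k=0,\dots,d$, with outputs $\mu_k$ and $\mu_kp_k$.

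We claim that some $\mu_k$ is positive. Otherwise each run has a query $a_k$ with $|a_k\cdot(c+\eta_k\xi)|\le\tau$, and so
\[\eta_k/2\le|a_k\cdot c|\le2R^d\eta_k.\]
These $d+1$ vectors satisfy a nontrivial integer relation $\sum_km_ka_k=0$ with $|m_k|\le d!\,H^d$. For the first $k$ with $m_k\ne0$, this gives $\eta_k/2\le2d\,d!\,H^dR^d\theta\eta_k$, contrary to the choice of $\theta$.

Apply this construction to $c=c^i(\gamma^{-i})$ for each player, and map $\gamma^i$ to $\gamma^i+\sum_k\mu_k(p_k-\gamma^i)$, clipped coordinatewise to a box containing $P^i(\eps)$. At a fixed point, $\gamma^i=\sum_k\mu_kp_k/\sum_k\mu_k$. Each $p_k$ with $\mu_k>0$ is a best reply to $c+\eta_k\xi$. So the fixed point lies in $\mathcal N(\eps,\eta)$ once $\eta_0\le2^{-\poly}\eta$. The constants $\eps$, $\eta_0$ and $1/\tau$ are produced by repeated squaring, and the circuit has polynomial size. If the oracle runs in polynomial time, it is part of the Boolean circuit and no oracle gate is needed.\qed

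\section{Proof of Theorem~\ref{thm:complete}}\label{app:lower}

In both classes of games, pure strategies can be recognized in polynomial time. It is thus an $\NP$ question whether some strategy with a given prefix has payoff at least $t$ and a vector outside a given subspace. Bisection and prefix search give a basis oracle in $\FP^{\NP}$, and Theorem~\ref{thm:upper} gives the upper bounds.

We prove the lower bounds first for polytope games. For positive integers $a_1,\dots,a_{m'}$ and an integer $0\le T<\sum_ja_j$, put
\[f(z)=T+\tfrac12-a\cdot z,\qquad Q=\{z\in[0,1]^{m'}:f(z)\ge0\}.\]
Some vertices of $Q$ have $f=0$. The others are exactly the $0/1$ points with $a\cdot z\le T$. Hiding a hard problem among the vertices off a facet is a known device \citep{An}, and $\NP$-hardness of a single proper-equilibrium computation is due to \citet{Z}. Here we need, in addition, gates whose queries depend on the equilibrium itself.

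\paragraph{Zero-sum games.}
Computing the largest subset sum not exceeding $T$ is $\FP^{\NP}$-complete under metric reductions \citep{Kr}. Equivalently, we must compute the least positive value $f^*$ of $f$ at a vertex of $Q$. Player 1 chooses $x\in[0,1]$. Player 2 chooses $(z,y)\in Q\times[0,1]$ and pays $xf(z)+(1-x)y$ to player 1.

Consider an $\eps$-proper equilibrium with small $\eps$. The cheapest vertex with $f>0$ costs $xf^*$, and the cheapest with $y=1$ costs $1-x$. If $xf^*<1-x$, Lemma~\ref{lem:compare} gives $\E y<\E f$. Then $1-x\le\eps x$, a contradiction. If $xf^*>1-x$, then likewise $x\le\eps(1-x)$, again a contradiction. So $x=1/(1+f^*)$ in every proper equilibrium.

\paragraph{Arithmetic gates.}
In the remaining reductions, player 1 chooses a point $x$ in a cube, and payoffs are sums of terms, one for each gate. To define a variable $x_\nu$ by an affine function $h(x)$, give player 2 a new variable $x'_\nu\in[0,1]$ and the term $x'_\nu h(x)$. Give player 1 the term $x_\nu(x'_\nu-\frac12)$. In every Nash equilibrium,
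\begin{equation}\label{eq:gate}
h(x)>0\ \Rightarrow\ x_\nu=1,\qquad h(x)<0\ \Rightarrow\ x_\nu=0.
\end{equation}
With $h=\ell-x_\nu$, this gives $x_\nu=\clip(\ell)$. In particular, Boolean gates can be simulated exactly on Boolean inputs. A third player can hold copies $\tilde x_\nu$, enforced in the same way with $h=x_\nu-\tilde x_\nu$. Then $h$ may be any quadratic polynomial, with one factor of each product taken from the copies.

\paragraph{Oracle gates.}
Let $\mathcal A$ be a language in $\NP$, and let $q_1,\dots,q_m$ be variables of player 1. We construct a variable $x_\nu$ such that, in every proper equilibrium in which $q$ is Boolean, $x_\nu=\mathbf 1[q\in\mathcal A]$.

Write the verifier of $\mathcal A$ as $0/1$ linear equations with nonnegative coefficients, using complementary variables, and combine the equations in a large base. This gives $a$ and $T$ such that $q\in\mathcal A$ if and only if some $0/1$ vector $z$ extending $q$ has $a\cdot z=T$. Add an item heavier than $T+\sum_ja_j$, and increase $T$ by its weight. Then add an item of weight $T+1$. The equivalence is preserved, and now $\sum_{j\le m}a_j\le T<\sum_{j>m}a_j$.

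Give player 2 a new factor $Q\times[0,1]$ with variables $(z,y)$ and the term
\[-f(z)-y-\sum_{j\le m}\big(q_j(1-z_j)+(1-q_j)z_j\big).\]
Give player 1 the term $x_\nu(f(z)-y)$. For Boolean $q$, the hyperplane $f=0$ meets the face of the cube that extends $q$. So the maximum of player 2's term is $0$, and the best vertex with $y=1$ earns $-1$. The best vertex with $f>0$ earns $-\frac12$ if $q\in\mathcal A$, and at most $-\frac32$ otherwise.

These strict comparisons persist along $\eps$-proper equilibria in which $q$ converges to the given Boolean point. The other factors of player 2 add the same amount to both sides. By Lemma~\ref{lem:compare}, eventually $\E f>\E y$ if $q\in\mathcal A$, and $\E f<\E y$ otherwise. Strategies of player 1 with the wrong value of $x_\nu$ are then not best replies, and their probability tends to zero.

\paragraph{Two players.}
Colour $\{0,\dots,2^m-1\}^2$ with colours $1,2,3$, so that a boundary point $p$ has colour $2$ if $p_2=0$, colour $1$ if $p_1=0<p_2$, and colour $3$ otherwise. Finding a unit square with all three colours is $\PPAD$-hard when the colouring is given by a circuit \citep{CD}. That reduction uses the \textsc{End-of-Line} circuits only as subroutines. So the problem is $\PPAD^{\NP}$-hard for circuits with $\NP$ gates.

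We use the sampling method of \citet{DGP}. Take variables $\xi_1,\xi_2$, and put $p^k_i=(2^m-1)\xi_i+k/20$ for $k=1,\dots,10$. For each $k$ and $i$, the gates
\[\beta_j=\clip\Big(20\Big(p^k_i-2^j-\sum_{l>j}2^l\beta_l\Big)\Big),\qquad j=m-1,\dots,0,\]
give the binary digits of $\lfloor p^k_i\rfloor$, unless the fractional part of $p^k_i$ is below $1/20$. Each coordinate spoils at most one $k$, so at least eight samples are good. Simulate the colouring circuit on each sample. Its outputs $\chi^k_1,\chi^k_2,\chi^k_3\in[0,1]$ are the indicators of the colour when the sample is good. Define $\xi_i$ by the gate \eqref{eq:gate} with $h_i=\sum_k(\chi^k_i-\chi^k_3)$.

Fix a proper equilibrium, and let $n_j$ count the good samples of colour $j$. Then $n_1+n_2+n_3\ge8$ and $|h_i-(n_i-n_3)|\le2$. Also, $\xi_i=1$ implies $n_i=0$. We exclude the boundary.
\begin{itemize}
\item If $\xi_2=0$, all good samples have colour $2$, so $h_2>0$. This contradicts \eqref{eq:gate}.
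\item If $\xi_1=0$, then $n_3=0$ and $h_1\le0$, so $n_1\le2$ and $n_2\ge6$. Then $h_2>0$, so $\xi_2=1$ and $n_2=0$, a contradiction.
\item If $\xi_i=1$, then $n_i=0$ and $h_i\ge0$, so $n_3\le2$ and $n_{3-i}\ge6$. Then $h_{3-i}>0$, so $\xi_{3-i}=1$ and $n_{3-i}=0$, a contradiction.
\end{itemize}
Hence $h_1=h_2=0$, and $|n_i-n_3|\le2$ for $i=1,2$. If some $n_j$ were zero, the total would be at most $6$. So the unit square with lower corner $\lfloor(2^m-1)\xi\rfloor$ has all three colours.

\paragraph{Three or more players.}
Let a circuit with $\NP$ gates compute $F:[0,1]^m\to[0,1]^m$. We scale its values as in \citet{EY}. Squaring gates produce a variable $t=2^{-2^{\poly}}$ such that every gate value $y$ satisfies $|y|\le1/(2t)$ on the cube. Store $y$ as $\hat y=\frac12+ty$. With $h=\ell-tx_\nu$, the gate \eqref{eq:gate} computes $\clip(\ell/t)$ for quadratic $\ell$.

Take input variables $\xi_1,\dots,\xi_m$. The stored inputs, constants, sums and differences are polynomials of degree at most two in earlier variables. A product is stored as $\big(t/2+(\hat y-\frac12)(\hat y'-\frac12)\big)/t$. A comparator $\beta$, defined by $h=\hat y-\hat y'$, gives the stored maximum $\beta\hat y+(1-\beta)\hat y'$, and similarly the minimum.

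For an $\NP$ gate, recover the clipped inputs $q_j=\clip((\hat y_j-\frac12)/t)$ and sort them. They divide $[0,1]$ into intervals. For each interval, compare all inputs with its midpoint, pass the comparators to an oracle gate, and multiply the result by the length of the interval. Whenever the length is positive, the comparators are Boolean. The sum of these products is therefore exactly \eqref{eq:lovasz}, and we store it in scaled form.

Finally, impose $\xi_j=\clip((\hat F_j-\frac12)/t)$. By induction along the circuit, $\xi=F(\xi)$ in every proper equilibrium. Since $\xi$ is part of player 1's plan, approximating that plan approximates a fixed point. Any further players are dummies.

\paragraph{Imperfect recall.}
Make each variable a binary information set. A sum of polynomially many terms, each depending on boundedly many variables, is realized up to scaling by letting chance choose a term and visiting its variables in turn. Read $x_\nu$ as a marginal probability. Adding a zero term for each variable makes these marginals coordinates of the plan. The arithmetic gates are unchanged, since each of their monomials contains at most one variable of each player.

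For an oracle gate, take a 3-CNF formula $\Phi(q,z)$ that is satisfiable in $z$ exactly when $q\in\mathcal A$. Give player 2 binary variables $z,y$ and the term $y(1-2V)$, where $V$ is the number of violated clauses. Give player 1 the term $x_\nu(y-\frac12)$. For Boolean $q$, every best reply has $y=\mathbf 1[q\in\mathcal A]$, and $x_\nu$ takes the same value. The two preceding reductions now apply.

In the zero-sum case, let chance choose a clause of a weighted CNF formula in proportion to its weight. Player 1 visits its variables until one satisfies it, and receives $1$ from a dummy opponent if one does. The equilibrium payoff determines the maximum satisfiable weight, which is $\FP^{\NP}$-complete \citep{Kr}.\qed

\end{document}
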